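\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp Finite-Sample Thresholds for\\ Early Stopping with Heterogeneous Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CLASH stops a randomized experiment when a cross-validated, weighted test statistic suggests that some group of participants is harmed. Its guarantee against unnecessary stopping is asymptotic and requires uniformly consistent effect estimates. We give a bound that holds at every sample size and requires no consistency. It applies whenever the weights are averages of votes that an arbitrary learner casts on randomly perturbed training data. With $K$ folds and a perturbation that retains a fraction $\eta$ of the information, the squared stopping threshold must be multiplied, to leading order, by exactly $\Gamma=1/(1-\eta+\eta/K)$. For Gaussian outcomes and linear estimators with exact standard errors, the original CLASH weights already have this form with $\eta=1/2$, so that $\Gamma=2K/(K+1)$. In that case we show that the smallest valid leave-one-out threshold is $2\sqrt{\log(1/\alpha)}-\sqrt{\log\log(1/\alpha)}+o(1)$ as the level $\alpha$ tends to zero.
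\end{abstract}

\section{Introduction}

A treatment can be safe on average and still injure a minority of those who receive it. A stopping test that pools all participants is then unlikely to raise an alarm. The CLASH method of Adam et al.\ \cite{adam} addresses this problem. It estimates each participant's treatment effect by cross-validation, converts the estimate into a weight through the Gaussian distribution function, and runs a weighted stopping test. Its main guarantee \cite[Thm.~3.3]{adam} says that if nobody is harmed, the probability of stopping tends to zero. This assumes that all effect estimates converge uniformly and that all squared standard errors are $o_p(1/\log n)$.

Those assumptions describe an experiment in which the learning is already over. Consider instead the first checkpoint of a trial with dozens of small subgroups. The effect estimates are noisy, and the weights lie anywhere between $0$ and $1$. Each outcome enters the statistic twice, once directly and once through the weights of other participants. The existing guarantee does not tell the investigator which threshold to use.

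In this paper we answer that question. We first observe that, for a linear estimator, the CLASH weight is the probability that the estimator would flag the participant after Gaussian noise is added to its training data. We then study all weights that arise by averaging such votes, with any learner, and obtain four results.
\begin{itemize}
\item At every sample size, the upper tail of the statistic is sub-Gaussian with an explicit inflation factor $\Gamma$ (Thm.~\ref{thm:upper}). The guarantee of \cite{adam} follows from a special case, under weaker assumptions (Cor.~\ref{cor:old}).
\item The factor $\Gamma$ is optimal for every number of folds and every amount of perturbation (Thm.~\ref{thm:lower}).
\item For Gaussian outcomes and leave-one-out weights, we find the smallest valid threshold up to an additive $o(1)$ (Thm.~\ref{thm:exact}). The worst case is attained by CLASH with ordinary subgroup means.
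\item A subsampled version can be monitored continuously and stops, to first order, at least as fast as the oracle that knows the harmed group (Thm.~\ref{thm:anytime}).
\end{itemize}

Earlier work handles the dependence between folds in three ways. The first avoids it by training only on past data \cite{luedtke,wager,cho}, which gives a different statistic. The second proves limit theorems under stability or structural conditions \cite{bayle,zhang,fava,he}. In particular, Zhang et al.\ \cite{zhang} obtain asymptotic normality for weights that are smoothed at a scale much larger than the standard error, whereas CLASH smooths at exactly that scale. The third, and closest to ours, allows arbitrary learners. Jensen's inequality compares cross-validation with a single split \cite{blum,cornec}, and recent sharp analyses show that an inflation of order $K$ does occur, for parity rules and for the best of many options \cite{howwrong,proportional}. We therefore regard our unperturbed case, $\Gamma=K$, as essentially known. Our contribution is the sharp theory for perturbed learners, and the fact that it covers CLASH without modification. The proofs borrow Gaussian data fission \cite{tian,leiner} and the comparison of noisy channels with erasure channels \cite{pw,makur,op}.

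\section{Background and Setup}

\subsection{Randomized Experiment}

At a checkpoint we have records $O_1,\dots,O_n$. Record $i$ contains covariates $x_i$ and a score $z_i$ whose conditional mean is the treatment effect, with positive values indicating harm. Examples are the treated-minus-control difference within a randomized pair \cite[App.~B]{adam} and an inverse propensity score for one participant.

Except in Sec.~\ref{sec:monitor}, we condition on a $\sigma$-field $\cC$, called the design, which contains the covariates and a partition of the records into folds $I_1,\dots,I_K$. The fold of record $i$ is $I(i)$, and $K=n$ is leave-one-out. Given $\cC$, the records are independent, $\mu_i=\E z_i$, and
\[
\E\, e^{\theta(z_i-\mu_i)}\le e^{\theta^2\sigma_i^2/2}\qquad\text{for all }\theta\in\mathbb R,
\]
with known $\sigma_i$ determined by the design. This holds if $z_i\sim\cN(\mu_i,\sigma_i^2)$ or $|z_i|\le\sigma_i$. The hypothesis that no group is harmed gives
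\[
H_0:\quad \mu_i\le0\ \text{ for all } i .
\]
We write $\bPhi=1-\Phi$ for the standard normal tail and $x_\pm=\max(\pm x,0)$. Ratios with zero denominator are set to zero.

\subsection{Early Stopping with CLASH}

CLASH computes an effect estimate $\hat\tau_i$ and a standard error $\hat\sigma_i>0$ from the records outside $I(i)$. Given a margin $\delta>0$, it sets
\begin{equation}\label{eq:clash}
w_i=\Phi\Big(\frac{\hat\tau_i-\delta}{\hat\sigma_i}\Big)
\end{equation}
and stops when the weighted $z$-statistic
\begin{equation}\label{eq:lambda}
\lambda_n=\frac{\sum_i w_iz_i}{\sqrt{\sum_i w_i\sigma_i^2}}
\end{equation}
reaches a threshold $b$. For pairs that share a weight and have a common variance, \eqref{eq:lambda} is the statistic of \cite{adam} up to a normalizing constant. App.~\ref{app:more} treats the unpaired form. For $\sigma_i=1$ and any $\beta\ge0$, the weighted Gaussian log-likelihood ratio $\sum_iw_i(\beta z_i-\beta^2/2)$ is at most $(\lambda_n)_+^2/2$. Tail bounds for $\lambda_n$ thus also control the one-sided SPRT, mixture SPRT and MaxSPRT at a checkpoint.

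\section{CLASH as an Average of Votes}

We begin with the representation behind our analysis. We then define the general method and state its properties.

\subsection{Motivation}

The function $\Phi$ in \eqref{eq:clash} has the same effect as adding noise to the training data. Let $\E_*$ denote expectation over auxiliary randomness, with the data held fixed. The following is proved in App.~\ref{pf:votes}.

\begin{proposition}[CLASH weights are averaged votes]\label{prop:votes}
Let $\kappa>0$. Suppose that $\hat\tau_i=c_i+\sum_{j\notin I(i)}c_{ij}z_j$ and $\hat\sigma_i^2\ge\kappa^2\sum_jc_{ij}^2\sigma_j^2$, where $c_i$, $c_{ij}$ and $\hat\sigma_i$ are determined by the design. Let $U_j=z_j+\kappa\sigma_jG_j$ with independent standard normal $G_j$. Then the weight \eqref{eq:clash} equals $\E_*g_i$ for a $[0,1]$-valued function $g_i$ of $(U_j)_{j\notin I(i)}$.
\end{proposition}

Exact or conservative standard errors correspond to $\kappa=1$. The proposition covers subgroup means, least squares, ridge and kernel regression, nearest neighbors, and forests whose splits do not use the current scores. The estimator may be arbitrarily biased.

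Added noise hides part of every record from the learner, and the hidden parts act as a held-out sample. The size of that sample does not shrink as $K$ grows. This suggests a guarantee that survives even leave-one-out fitting. It also suggests how to treat a nonlinear learner: perturb its training data explicitly.

\subsection{Method}

\textbf{Stage 1: Vote.}\quad Perturb each record independently, $O_j\mapsto U_j$, in one of three ways. Each has a retention coefficient $\eta$.
\begin{itemize}
\item[(a)] \emph{Subsampling, for any sub-Gaussian scores.} Keep $U_j=O_j$ with probability $\eta\in(0,1]$, and otherwise delete the record.
\item[(b)] \emph{Noise, for Gaussian scores $z_j\sim\cN(\mu_j,\sigma_j^2)$.} Set $U_j=z_j+\kappa\sigma_jG_j$ and $\eta=1/(1+\kappa^2)$.
\item[(c)] \emph{Noise, for bounded scores $|z_j|\le\sigma_j$.} Set $U_j=z_j+\kappa\sigma_jG_j$ and $\eta=\E\tanh^2(\kappa^{-2}+G_1/\kappa)$. For $\kappa=1$ this is $\eta\approx0.550$.
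\end{itemize}
A vote $g_i\in[0,1]$ is any measurable function of the design and $(U_j)_{j\notin I(i)}$. Set $w_i=\E_*g_i$.

\medskip\noindent\textbf{Stage 2: Test.}\quad Compute $\lambda_n$ from \eqref{eq:lambda}, or
\[
T_n=\frac{S}{\sqrt V},\qquad S=\sum_iw_iz_i,\qquad V=\sum_i\sigma_i^2\,\E_*g_i^2 .
\]
Since $\E_*g_i^2\le w_i$, we have $(\lambda_n)_+\le (T_n)_+$.

The original weights \eqref{eq:clash} appear in this family in two ways. With arbitrary $\hat\tau_i$ and $\hat\sigma_i$, they are setting (a) with $\eta=1$. With linear estimators, they are setting (b) or (c), by Prop.~\ref{prop:votes}, and no noise needs to be drawn.

\subsection{Properties}

Put $\rho=1-1/K$ and define the inflation factor
\begin{equation}\label{eq:gamma}
\Gamma=\frac1{1-\rho\eta}.
\end{equation}
The product $\rho\eta$ is the share of the information in the sample that one vote can use. We first bound the rate of unnecessary stopping (the proof is in App.~\ref{pf:upper}).

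\begin{theorem}[Unnecessary stopping is rare at every sample size]\label{thm:upper}
In each of the settings (a)--(c), for every $n$, every design and all votes, $H_0$ implies that for all $b>0$,
\[
\P(\lambda_n\ge b)\le\P(T_n\ge b)\le\Big(1+\frac{b^2}{2\Gamma}\Big)\exp\Big(1-\frac{b^2}{2\Gamma}\Big).
\]
Moreover, $\P(T_n\ge b)\le\exp\{1-(1-\eta)b^2/2\}$, whatever the number of folds.
\end{theorem}

The theorem makes no assumption on the accuracy of the learner, the number of groups, the dimension of the covariates or the margin $\delta$. The table lists its main cases.
\begin{center}
\begin{tabular}{llll}
\hline
Weights & Learner & Scores & $\Gamma$\\
\hline
Original & any & sub-Gaussian & $K$\\
Original, $\kappa=1$ & linear & Gaussian & $2K/(K+1)$\\
Original, $\kappa=1$ & linear & bounded & less than $2.23$\\
Votes on half-samples & any & sub-Gaussian & $2K/(K+1)$\\
\hline
\end{tabular}
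\end{center}

Setting (c) also handles unknown variances and heavy tails. Suppose that within each group the score is symmetric about zero, or has a symmetric unimodal density with a nonpositive center. Then $\E[z_i\mid x_i,|z_i|]\le0$, so we may add all $|z_i|$ to the design and take $\sigma_i=|z_i|$. The third row then applies to the standard errors $\hat\sigma_i^2=\sum_jc_{ij}^2z_j^2$ and the statistic $\sum_iw_iz_i/(\sum_iw_iz_i^2)^{1/2}$, with no moment assumption.

One would like to dispense with the inflation altogether. This is impossible. For a given setting and $\eta$, let $\alpha_K(b)$ be the supremum of $\P(\lambda_n\ge b)$ over all sample sizes, $K$-fold designs, null distributions and votes. App.~\ref{pf:lower} proves the following.

\begin{theorem}[The inflation factor is optimal]\label{thm:lower}
Fix any of the settings (a)--(c), its coefficient $\eta$, and $K\ge2$. As $b\to\infty$,
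\[
\log\alpha_K(b)\ge-\frac{b^2}{2\Gamma}-b\sqrt{2\rho\eta(1-\eta)\log b}-o(b).
\]
Hence $\log\alpha_K(b)\sim-b^2/(2\Gamma)$. In setting (b), the lower bound is achieved by the weights \eqref{eq:clash}, with $\hat\tau_i$ a subgroup mean and $\hat\sigma_i$ equal to $\kappa$ times its exact standard error.
\end{theorem}

The usual normal threshold $\bPhi^{-1}(\alpha)$ therefore has worst-case level $\alpha^{1/\Gamma+o(1)}$. The failure needs nothing exotic. There are many unaffected subgroups, one of them looks harmed by chance, and its members give each other weights close to $1$.

The two theorems leave a gap of order $b\sqrt{\log b}$ in the exponent. For leave-one-out weights and Gaussian scores we can close it. Every $K$-fold vote is also a leave-one-out vote, so the leave-one-out worst case is $\alpha_\infty(b)=\sup_K\alpha_K(b)$. Let $b^*(\alpha)=\inf\{b:\alpha_\infty(b)\le\alpha\}$ be the smallest valid threshold.

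\begin{theorem}[The exact leave-one-out threshold]\label{thm:exact}
In setting (b), for fixed $\kappa>0$,
\[
\log\alpha_\infty(b)=-\frac{(1-\eta)b^2}{2}-b\sqrt{2\eta(1-\eta)\log b}+o(b)\qquad(b\to\infty).
\]
Consequently, as $\alpha\to0$,
\[
b^*(\alpha)=\sqrt{2(1+\kappa^{-2})\log(1/\alpha)}-\kappa^{-1}\sqrt{\log\log(1/\alpha)}+o(1).
\]
Both formulas remain true if the supremum is restricted to the subgroup-mean weights of Thm.~\ref{thm:lower}, with arbitrary groups and arbitrary $\delta>0$.
\end{theorem}

The proof is in App.~\ref{pf:exact}. The second term has the following origin. To come close to the bound of Thm.~\ref{thm:upper}, the votes must find the same spurious signal under all but roughly a $1/b$ fraction of perturbations. The signal must then exceed the level at which it becomes detectable by $\sqrt{2\log b}$ standard deviations of the added noise. The main work is to show that no learner avoids this margin.

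\subsection{The Decision to Stop}\label{sec:monitor}

With $J$ checkpoints and $\eta<1$, Thm.~\ref{thm:upper} and a union bound show that the threshold $\sqrt{2\log(eJ/\alpha)/(1-\eta)}$ has overall level $\alpha$. The learner may be refitted at each checkpoint.

Continuous monitoring is also possible. Let the records be i.i.d., with $\tau(x)=\E[z_i\mid x_i=x]$ and scores that are $\sigma$-sub-Gaussian given the covariates. Let $g_m(x;O_1,\dots,O_m)\in[0,1]$ be any learner that is symmetric in its $m$ training records. At time $n\ge4$, put $m=\lfloor\sqrt n\rfloor$, and let the vote $g_i$ be the value at $x_i$ of $g_m$ trained on a uniformly random set of $m$ other records. Define $T_n$ as in Stage 2, so that all past records are reweighted at every step. Let $N_\alpha$ be the first $n\ge4$ with
\[
T_n\ge b_n:=\Big(\frac{2n}{m(m-1)}\log\frac{e\,m(m-1)}{\alpha}\Big)^{1/2}.
\]

\begin{theorem}[Continuous monitoring at oracle speed]\label{thm:anytime}
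If $\tau\le0$, then $\P(N_\alpha<\infty)\le\alpha$. Suppose instead that $\tau$ is bounded and that $g_m(x_{m+1};O_1,\dots,O_m)-g(x_{m+1})\to0$ in probability, for a function $g$ with $\E[g(x_1)\tau(x_1)]>0$. Then
\[
\limsup_{\alpha\to0}\frac{\E N_\alpha}{\log(1/\alpha)}\le\frac{2\sigma^2\,\E g(x_1)^2}{(\E[g(x_1)\tau(x_1)])^2}.
\]
\end{theorem}

The proof is in App.~\ref{pf:anytime}. The choice $g=\one\{\tau>0\}$ gives the rate of the oracle $z$-test of \cite{adam}. If $|\tau|\le B$, the votes $\min(1,\hat\tau_+/B)$ from any consistent estimator give $2\sigma^2/\E\tau_+^2$. This is at least as good, by Cauchy--Schwarz, and it needs no lower bound on the harmful effects. For Gaussian scores it is optimal among rules that observe $(x_i,z_i)$. Indeed, Wald's inequality \cite{wald} bounds the expected stopping time of a level-$\alpha$ rule below by $\log(1/\alpha)$ divided by the Kullback--Leibler divergence to any null, and the divergence to the null with effect $\min(\tau,0)$ is $\E\tau_+^2/(2\sigma^2)$. Cho et al.\ \cite{cho} obtain an analogous rate for a point null, with past-only weights and asymptotic error control.

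\section{Discussion and Limitations}

The Gaussian link in CLASH limits how much of the sample the weights can use, and \eqref{eq:gamma} measures the resulting protection exactly. Four limitations remain.

First, our optimality statements concern small $\alpha$. At $\alpha=0.05$, with Gaussian scores and $\kappa=1$, we certify the threshold $2.97$ (App.~\ref{pf:upper}). The smallest valid threshold at that level may be much lower. Second, for linear estimators with bounded scores, we only know that the best factor lies between those of settings (b) and (c), that is, between $2$ and $2.23$ for leave-one-out with $\kappa=1$. Third, nonlinear learners need explicit resampling to improve on the factor $K$, and we do not analyze Monte Carlo error in $\E_*$. Some modification of the weights is unavoidable, since conservative standard errors alone do not protect a nonlinear leave-one-out learner (Prop.~\ref{prop:fail}). Finally, our results are theoretical, and we have not compared finite-sample power with that of past-only methods.

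\appendix

\section{Proofs}

Throughout, $G$ is a standard normal variable independent of everything else, $\xi_i=z_i-\mu_i$, and $S^\circ=\sum_iw_i\xi_i$. Since $w_i\ge0$, the null hypothesis gives $S\le S^\circ$.

\subsection{Proof of Prop.~\ref{prop:votes}: CLASH weights are averaged votes}\label{pf:votes}

Let $r_i^2=\hat\sigma_i^2-\kappa^2\sum_jc_{ij}^2\sigma_j^2$ and $g_i=\P(c_i+\sum_jc_{ij}U_j+r_iG\ge\delta\mid U)$. Given the data, the left side of the inequality is $\cN(\hat\tau_i,\hat\sigma_i^2)$. Hence $\E_*g_i=\Phi((\hat\tau_i-\delta)/\hat\sigma_i)$. \qed

\subsection{Proof of Thm.~\ref{thm:upper}: Unnecessary stopping is rare at every sample size}\label{pf:upper}

Let $q_1=\eta/K$ and $q_2=1-\eta$, so that $q_1+q_2=1/\Gamma$. In each setting we construct random variables $Z_1,Z_2$ such that
\begin{gather}
q_r(S^\circ)_+^2\le V\,\E_*(Z_r)_+^2\qquad(r=1,2),\label{eq:cs}\\
\P(Z_1>x)\le e^{-x^2/2},\qquad\P(Z_2>x\mid Z_1)\le e^{-x^2/2}\qquad(x\ge0).\label{eq:tails}
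\end{gather}
These imply the theorem, as follows. Let $F=((Z_1)_+^2+(Z_2)_+^2)/2$. By \eqref{eq:cs}, $(T_n)_+^2/(2\Gamma)\le\E_*F$. By \eqref{eq:tails}, $F$ is stochastically smaller than a sum of two independent standard exponentials, so $\P(F>x)\le(1+x)e^{-x}$. For $t=b^2/(2\Gamma)\ge1$, the inequalities of Markov and Jensen give
\[
\P(T_n\ge b)\le\E(\E_*F-t+1)_+\le\E(F-t+1)_+\le\int_{t-1}^\infty(1+x)e^{-x}\,dx=(1+t)e^{1-t}.
\]
For $t<1$ the bound exceeds $1$. The same argument with $Z_2$ alone gives the second claim.

\paragraph{Setting (a).} Here we allow bounded votes of either sign. Let $B$ be the set of retained indices and let $k$ be an independent uniform element of $\{1,\dots,K\}$. Define
\[
N_1=\sum_{i\in B\cap I_k}g_i\xi_i,\quad D_1=\sum_{i\in B\cap I_k}\sigma_i^2g_i^2,\qquad
N_2=\sum_{i\notin B}g_i\xi_i,\quad D_2=\sum_{i\notin B}\sigma_i^2g_i^2,
\]
and $Z_r=N_r/\sqrt{D_r}$. Given the data, $g_i$, $\one\{i\in B\}$ and $k$ are independent. Therefore
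\begin{equation}\label{eq:unbiased}
\E_*N_r=q_rS^\circ,\qquad\E_*D_r=q_rV .
\end{equation}
By Cauchy--Schwarz, $(\E_*N_r)_+^2\le\E_*D_r\cdot\E_*(Z_r)_+^2$, which proves \eqref{eq:cs}.

Given $B$, $k$ and the records in $B\setminus I_k$, the votes in $N_1$ are fixed, while the $\xi_i$ in $N_1$ are independent and sub-Gaussian. Given $B$, $k$ and the records in $B$, the same is true of $N_2$, and $Z_1$ is fixed. Chernoff's bound gives \eqref{eq:tails}.

\paragraph{Setting (b).} We split each score as in \cite{tian,leiner}. Let $\xi_i'=\eta(U_i-\mu_i)$ and $\xi_i''=\xi_i-\xi_i'$. These are independent centered Gaussians with variances $\eta\sigma_i^2$ and $(1-\eta)\sigma_i^2$. Also $\E_*\xi_i'=\eta\xi_i$ and $\E_*\xi_i''=(1-\eta)\xi_i$. Define
\[
N_1=\sum_{i\in I_k}g_i\xi_i',\quad D_1=\eta\sum_{i\in I_k}\sigma_i^2g_i^2,\qquad
N_2=\sum_ig_i\xi_i'',\quad D_2=(1-\eta)\sum_i\sigma_i^2g_i^2,
\]
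and again $Z_r=N_r/\sqrt{D_r}$. Since $g_i$ does not involve $G_i$, \eqref{eq:unbiased} holds, and hence so does \eqref{eq:cs}. Given $k$ and $(U_j)_{j\notin I_k}$, the variable $Z_1$ is standard normal or zero. Given $k$ and $U$, so is $Z_2$, and $Z_1$ is fixed. This proves \eqref{eq:tails}.

Using the exact normal law of $Z_2$ gives a better constant. For $\alpha<1/2$, $c=\bPhi^{-1}(\alpha)$ and $(1-\eta)b^2>c^2$,
\[
\P(T_n\ge b)\le\frac{\E(G_+^2-c^2)_+}{(1-\eta)b^2-c^2}.
\]
The right side equals $\alpha$ when $(1-\eta)b^2=\E[G^2\mid G>c]$. For $\alpha=0.05$ and $\eta=1/2$, this value of $b$ is below $2.97$.

\paragraph{Setting (c).} Lem.~\ref{lem:erase} replaces each vote by a signed vote on subsampled data, without changing $w_i$ or increasing $V$. The construction of setting (a) then gives \eqref{eq:cs} and \eqref{eq:tails}. \qed

\medskip
The lemma is a constructive version, for second moments, of the comparison with erasure channels in \cite{pw,makur}. Its reduction to two inputs parallels \cite{op}.

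\begin{lemma}[Subsampling can replace noise]\label{lem:erase}
In setting (c), let $g$ be a bounded measurable function of $(U_j)_{j\in J}$. There is a bounded measurable function $\tilde g$ of the scores $(z_j)_{j\in J}$, each retained independently with probability $\eta$, such that $\E_*\tilde g=\E_*g$ and $\E_*\tilde g^2\le\E_*g^2$ for all values $|z_j|\le\sigma_j$.
\end{lemma}

\begin{proof}
Coordinates with $\sigma_j=0$ are constant, so we may rescale to $\sigma_j=1$. Take first a single coordinate. Let $m(z)$ and $s(z)$ be the mean and standard deviation of $g(z+\kappa G)$, and let $r=\sqrt{\eta/(1-\eta)}$. We claim that
\begin{equation}\label{eq:pair}
|m(z)-m(z')|\le r\,(s(z)+s(z'))\qquad(z,z'\in[-1,1]).
\end{equation}
Let $p,p'$ be the densities of $z+\kappa G$ and $z'+\kappa G$. Draw $A\sim\mathrm{Bernoulli}(\pi)$, and draw $U$ from $p$ if $A=1$ and from $p'$ otherwise. Then
\[
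\eta_\pi:=\frac{\Var\E[A\mid U]}{\pi(1-\pi)}=1-\int\frac{pp'}{\pi p+(1-\pi)p'} .
\]
This is concave in $\pi$. By reflection it is symmetric about $1/2$, so $\eta_\pi\le\eta_{1/2}$. For $z=1$, $z'=-1$ and $\pi=1/2$ we have $\E[2A-1\mid U]=\tanh(U/\kappa^2)$, so $\eta_{1/2}=\eta$. Moving $z$ and $z'$ closer is equivalent to adding independent noise, which cannot increase $\eta_{1/2}$. Hence $\eta_\pi\le\eta$ in all cases.

Put $\gamma=m(z)-m(z')$. The covariance of $g(U)$ and $\E[A\mid U]$ is $\pi(1-\pi)\gamma$, so Cauchy--Schwarz gives
\[
\pi(1-\pi)\gamma^2\le\eta\Var g(U)=\eta\{\pi s(z)^2+(1-\pi)s(z')^2+\pi(1-\pi)\gamma^2\}.
\]
Thus $\gamma^2\le r^2\{s(z)^2/(1-\pi)+s(z')^2/\pi\}$. Taking the infimum over $\pi$ proves \eqref{eq:pair}.

By \eqref{eq:pair}, the number $c=\sup_{|z|\le1}\{m(z)-rs(z)\}$ satisfies $|m(z)-c|\le rs(z)$ for every $z\in[-1,1]$. Set $\tilde g=c$ if the score is deleted and $\tilde g=c+(m(z)-c)/\eta$ if it is retained. Then $\tilde g$ has mean $m(z)$ and variance $(m(z)-c)^2/r^2\le s(z)^2$.

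For several coordinates, make this replacement in one coordinate at a time, for each fixed value of the other arguments. Each step preserves the conditional mean and does not increase the conditional second moment. It preserves boundedness, and also measurability, because $m$ and $s$ are continuous and the supremum may be taken over rational $z$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:lower}: The inflation factor is optimal}\label{pf:lower}

\paragraph{A Gaussian example.} Let $\nu^2=(1-\eta)/\eta$ and $d>0$. Take $M$ groups, each with one record in each fold, and independent standard normal scores $Z_{hk}$, for $h\le M$ and $k\le K$. Put
\[
t_{hk}=\frac{\sum_{l\ne k}Z_{hl}}{\sqrt{K-1}},\qquad w_{hk}=\P(t_{hk}+\nu G\ge d\mid Z),
\]
\[
S_h=\frac1{\sqrt K}\sum_kw_{hk}Z_{hk},\qquad W_h=\frac1K\sum_kw_{hk},\qquad\lambda=\frac{\sum_hS_h}{\sqrt{\sum_hW_h}} .
\]
Then $\lambda$ is the statistic \eqref{eq:lambda}. In setting (b) we have $\nu=\kappa$, and $w_{hk}$ is the weight \eqref{eq:clash} for the subgroup mean, with $\hat\sigma=\kappa/\sqrt{K-1}$ and $\delta=d/\sqrt{K-1}$. For $\eta=1$, the example belongs to setting (a).

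\paragraph{Reduction to the example.} In setting (c), and in setting (a) with $\eta<1$, give each group $m$ records per fold, with independent uniform scores $z_j=\pm1$. Let $\zeta_j=z_j\one\{j\in B\}/\eta$ in (a) and $\zeta_j=\tanh(U_j/\kappa^2)/\eta$ in (c). Given $z_j$, the variable $\zeta_j$ is bounded, with mean $z_j$ and variance $\nu^2$. In (c), this follows from symmetry and $\tanh(U_j/\kappa^2)=\E[z_j\mid U_j]$.

A record of group $h$ and fold $k$ gets vote $1$ if the sum of $\zeta_j$ over the other folds of group $h$ is at least $d\sqrt{m(K-1)}$, and vote $0$ otherwise. Let $Z_{hk}$ now be $m^{-1/2}$ times the sum of the scores in cell $(h,k)$. By the Berry--Esseen theorem, the averaged vote differs from $w_{hk}$ by $O(m^{-1/2})$, uniformly in the data. By the central limit theorem, $\lambda_n$ converges in law to $\lambda$ as $m\to\infty$. Hence in all settings
\begin{equation}\label{eq:reduce}
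\alpha_K(b)\ge\P(\lambda>b).
\end{equation}
With $\zeta_j=U_j$, the same argument shows that subgroup means of bounded scores reproduce the example of setting (b).

\begin{lemma}[One group can dominate]\label{lem:spike}
There is a constant $C$, depending only on an upper bound for $\Gamma$, with the following property. For $\epsilon\in(0,1/2)$ and $x\ge C$, some $M$ satisfies
\[
\P\Big(\lambda\ge\frac{x-C\sqrt\epsilon}{\sqrt{1+\epsilon}}\Big)\ge\frac\epsilon8\,e^{\eta d^2/2}\,\P(S_1\ge x,\ W_1>1/2).
\]
\end{lemma}

\begin{proof}
Since $1+\nu^2=1/\eta$, we have $\E W_h=\bPhi(d\sqrt\eta)\le p:=e^{-\eta d^2/2}$. Take $M=\lceil\epsilon/(4p)\rceil$. Let $E_h$ be the event that $S_h\ge x$ and $W_h>1/2$. Let $F_h$ be the event that $\sum_{h'\ne h}W_{h'}\le\epsilon$ and $\sum_{h'\ne h}S_{h'}\ge-C\sqrt\epsilon$.

By Markov's inequality, the first condition in $F_h$ fails with probability at most $1/4$. By Thm.~\ref{thm:upper}, applied to the negated scores of the other groups, we can choose $C$ so that $\sum_{h'\ne h}S_{h'}<-C(\sum_{h'\ne h}W_{h'})^{1/2}$ has probability at most $1/4$. Thus $\P(F_h)\ge1/2$, and $F_h$ is independent of $E_h$.

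The events $E_h\cap F_h$ are disjoint because $\epsilon<1/2$. Each implies the stated bound on $\lambda$ because $W_h\le1$. Their total probability is at least $M\,\P(E_1)/2$.
\end{proof}

\paragraph{Conclusion.} For large $a$, take $d=a\sqrt\rho-\nu\sqrt{2\log a}$ and $\epsilon=a^{-2}$. The event that $Z_{1k}\ge a/\sqrt K$ for all $k$ has probability $\exp\{-a^2/2-O(\log a)\}$. On this event $t_{1k}\ge a\sqrt\rho$, so $w_{1k}\ge\Phi(\sqrt{2\log a})=1-o(1/a)$. Hence $W_1>1/2$ and $S_1\ge a-o(1)$. Lem.~\ref{lem:spike} and $\eta\nu=\sqrt{\eta(1-\eta)}$ give
\[
\log\P(\lambda\ge a-o(1))\ge\frac{\eta d^2-a^2}2-O(\log a)=-\frac{a^2}{2\Gamma}-a\sqrt{2\rho\eta(1-\eta)\log a}-O(\log a).
\]
Choose $a=b+o(1)$ so that the event implies $\lambda>b$, and apply \eqref{eq:reduce}. Together with Thm.~\ref{thm:upper}, this also gives $\log\alpha_K(b)\sim-b^2/(2\Gamma)$. \qed

\subsection{Proof of Thm.~\ref{thm:exact}: The exact leave-one-out threshold}\label{pf:exact}

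Write $s=\sqrt{\eta(1-\eta)}$. Error terms as $a\to\infty$ or $b\to\infty$ depend only on $\eta$.

\paragraph{Lower bound.} Use the Gaussian example of App.~\ref{pf:lower} with $d=a-\nu\sqrt{2\log a}$. Let $H(t)=\Phi((t-d)/\nu)$ and $\bar Z=K^{-1/2}\sum_kZ_{1k}\sim\cN(0,1)$, so that $w_{1k}=H(\bar Z/\sqrt\rho-Z_{1k}/\sqrt{K-1})$. The derivatives $H'$ and $H''$ are bounded. Taylor's theorem and the law of large numbers therefore show that, as $K\to\infty$ with $a$ fixed,
\[
S_1-\{H(\bar Z)\bar Z-H'(\bar Z)\}\to0,\qquad W_1-H(\bar Z)\to0\qquad\text{in probability.}
\]
On $\{\bar Z\ge a\}$ we have $H(\bar Z)\ge1-o(1/a)$ and $H'(\bar Z)=O(1/a)$. So for each large $a$ there is a $K$ with $\P(S_1\ge a-o(1),\,W_1>1/2)\ge\bPhi(a)/2$. The constant in Lem.~\ref{lem:spike} is uniform in $K$, since $\Gamma\le1/(1-\eta)$. With $\epsilon=a^{-2}$ and a suitable $a=b+o(1)$, the lemma gives
\[
\log\alpha_\infty(b)\ge-\tfrac12(1-\eta)b^2-sb\sqrt{2\log b}-o(b).
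\]

\paragraph{Upper bound.} We use three standard facts.
\begin{itemize}
\item[(F1)] A law with mean $m$ has Kullback--Leibler divergence at least $|m|^2/(2c)$ from $\cN(0,cI)$.
\item[(F2)] If $X,X'$ are jointly Gaussian vectors whose coordinate pairs are independent with correlation $r$, then $\Var\E[f(X)\mid X']\le r^2\Var f(X)$ \cite[Ch.~10]{janson}.
\item[(F3)] If $X\sim\cN(m,cI)$ and $f$ is smooth, then $\Var f(X)\le c\,\E|\nabla f(X)|^2$ \cite[Thm.~3.20]{blm}.
\end{itemize}

Take any design and votes in setting (b), and discard records with $\sigma_i=0$. In the notation of App.~\ref{pf:upper}, let $X=(\xi_i'/\sigma_i)_i$, $Y=(\xi_i''/\sigma_i)_i$ and $\Xi=X+Y$. Then $X\sim\cN(0,\eta I)$ and $Y\sim\cN(0,(1-\eta)I)$ are independent, and $X\mid\Xi\sim\cN(\eta\Xi,s^2I)$. Let $u(X)$ be the unit vector in the direction of $(\sigma_ig_i)_i$, or a fixed unit vector if all votes vanish. Then $Z=\langle u(X),Y\rangle/\sqrt{1-\eta}$ is standard normal given $X$.

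Put $t=(1-\eta)b^2/2$. By \eqref{eq:cs}, the event $T_n\ge b$ is contained in
\[
A=\{\E[Z_+^2\mid\Xi]\ge2t\}.
\]
We may assume $\P(A)=e^{-\ell}>0$. Let $\Q=\P(\,\cdot\mid A)$. Since $A$ is determined by $\Xi$, conditional laws given $\Xi$ are the same under $\Q$ and $\P$, and $\E_\Q Z_+^2\ge2t$. Set $\Delta=\ell-t+2$. It suffices to prove
\begin{equation}\label{eq:goal}
\Delta\ge sb\sqrt{2\log b}-o(b).
\end{equation}
For this we may assume that $\Delta\le b\log b$.

\emph{Step 1: $X$ carries little evidence for $A$.} Let $L(x)=\ell+\log\P(A\mid X=x)$. This function is smooth, and $e^{L}$ is the density of the law of $X$ under $\Q$ relative to its law under $\P$. For $y\ge0$,
\[
\Q\big(Z_+^2/2>\ell-L(X)+y\mid X\big)\le\frac{e^{-(\ell-L(X)+y)}}{\P(A\mid X)}=e^{-y}.
\]
Hence $t\le\ell-\E_\Q L(X)+1$. Also $\E_\Q L(X)\ge0$, being a divergence, and $\Q(L(X)<-y)\le e^{-y}$. Therefore
\begin{equation}\label{eq:step1}
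\Delta\ge1,\qquad\E_\Q L(X)\le\Delta,\qquad\E_\Q L(X)_-^2\le2 .
\end{equation}

\emph{Step 2: the gradient of $L$ is large.} Let $z_0=\sqrt{2\ell}$. Since $\P(|Z|>x)\le e^{-x^2/2}$, we have $\Q(Z^2/2>\ell+y)\le e^{-y}$, and so $\E_\Q(Z^2-z_0^2)_+\le2$. Checking the four intervals separated by $-z_0$, $0$ and $z_0$ shows that
\[
z_0(z_0-Z)\le2(z_0^2-Z_+^2)+2(Z^2-z_0^2)_+ .
\]
Taking expectations gives $z_0(z_0-\E_\Q Z)\le4\Delta$.

Differentiating the Gaussian density gives $v:=\nabla L(X)=\E_\Q[Y\mid X]/(1-\eta)$. Hence $\E_\Q Z\le\sqrt{1-\eta}\,\E_\Q|v|$. Applying $x^2\ge z_0^2-2z_0(z_0-x)$ to the right side, we obtain
\begin{equation}\label{eq:step2}
(1-\eta)(\E_\Q|v|)^2\ge2\ell-8\Delta\ge(1-\eta)b^2-10\Delta .
\end{equation}

\emph{Step 3: the gradient hardly depends on the added noise.} Enlarge the probability space so that $Y=Y_1+Y_2$, where under $\P$ the vectors $Y_1,Y_2$ are independent $\cN(0,\frac{1-\eta}2I)$ and independent of $X$. Let $X'=X+Y_1$ and $v'=2\,\E_\Q[Y_2\mid X,Y_1]/(1-\eta)$. Since $A$ is determined by $X'+Y_2$, the vector $v'$ is a function of $X'$. By symmetry between $Y_1$ and $Y_2$, we have $\E_\Q[Y_1\mid X]=(1-\eta)v/2$ and $\E_\Q[v'\mid X]=v$.

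The divergence of $\Q$ from $\P$ is $\ell$. Apply the chain rule in the order $X,Y_1,Y_2$, drop the first term, and use (F1) on the other two:
\[
\ell\ge\frac{1-\eta}4\big(\E_\Q|v|^2+\E_\Q|v'|^2\big)=\frac{1-\eta}2\,\E_\Q|v|^2+\frac{1-\eta}4\,\E_\Q|v'-v|^2 .
\]
In particular $v$ and $v'$ are square integrable. By \eqref{eq:step2}, $\E_\Q|v'-v|^2\le16\Delta/(1-\eta)$.

Given $\Xi$, the vectors $X,X'$ are jointly Gaussian, with independent coordinate pairs of squared correlation $\eta/(1+\eta)<1/2$. Let $\theta=\E[v\mid\Xi]$. Applying (F2) to each coordinate of $v$ gives
\[
\E\big[|v-v'|^2\mid\Xi\big]\ge\E\big[|v-\E[v\mid X',\Xi]|^2\mid\Xi\big]\ge\tfrac12\,\E\big[|v-\theta|^2\mid\Xi\big].
\]
Combining this with \eqref{eq:step2} and $\Delta\le b\log b$ yields
\begin{equation}\label{eq:step3}
\E_\Q|v-\theta|^2=O(\Delta),\qquad\E_\Q|\theta|\ge b-O(\sqrt{b\log b}).
\end{equation}

\emph{Step 4: $L$ is nearly Gaussian and rarely very negative, so its mean is large.} Let $\bar L=\E[L(X)\mid\Xi]$ and write
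\[
L(X)=\bar L+\langle\theta,X-\eta\Xi\rangle+R .
\]
Given $\Xi$, the remainder $R$ has mean zero, and its gradient in $X$ is $v-\theta$. By (F3) and \eqref{eq:step3}, $\E_\Q R^2=O(\Delta)$. Since $(L(X)-R)_-\le L(X)_-+|R|$, it follows from \eqref{eq:step1} that $\E_\Q(L(X)-R)_-^2=O(\Delta)$.

Given $\Xi$, the variable $L(X)-R$ is $\cN(\bar L,s^2|\theta|^2)$. The function $\Psi(p,q)=\E(qG-p)_+^2$ is jointly convex and is nonincreasing in $p$. Let $q=s\,\E_\Q|\theta|$. Jensen's inequality and \eqref{eq:step1} give
\[
\Psi(\Delta,q)\le\E_\Q\Psi(\bar L,s|\theta|)=\E_\Q(L(X)-R)_-^2=O(b\log b).
\]
On the other hand, $\Psi(\Delta,q)\ge(\epsilon q)^2\,\bPhi(\Delta/q+\epsilon)$ for every $\epsilon>0$. Taking $\epsilon=1/\log b$ and using \eqref{eq:step3},
\[
\bPhi(\Delta/q+\epsilon)=O(b^{-1}\log^3b).
\]
As $\bPhi^{-1}(p)=\sqrt{2\log(1/p)}-o(1)$ for $p\to0$, this gives $\Delta/q\ge\sqrt{2\log b}-o(1)$. Since $q\ge sb-O(\sqrt{b\log b})$, we obtain \eqref{eq:goal}.

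\paragraph{Inversion.} Because $\eta/(1-\eta)=\kappa^{-2}$, the two bounds say that
\[
-\log\alpha_\infty(b)=\tfrac12(1-\eta)\big(b+\kappa^{-1}\sqrt{2\log b}+o(1)\big)^2 .
\]
The function $\alpha_\infty$ is nonincreasing, and $1/(1-\eta)=1+\kappa^{-2}$. For $b$ of order $\sqrt{\log(1/\alpha)}$ we have $\sqrt{2\log b}=\sqrt{\log\log(1/\alpha)}+o(1)$. The formula for $b^*(\alpha)$ follows. The lower bound used only subgroup means, which proves the last claim. \qed

\subsection{Proof of Thm.~\ref{thm:anytime}: Continuous monitoring at oracle speed}\label{pf:anytime}

Write $S_n$, $S_n^\circ$ and $V_n$ for the values at time $n$, with $\xi_i=z_i-\tau(x_i)$.

\paragraph{Level.} We use reverse martingales within epochs, as in \cite{manole}. Fix $m\ge2$. For $m<i\le m^2$, let $\gamma_i=g_m(x_i;O_1,\dots,O_m)$. Put $N=\sum_i\gamma_i\xi_i$, $D=\sigma^2\sum_i\gamma_i^2$ and $F=N_+^2/(2D)$. Conditioning on the first $m$ records and all covariates shows that $\P(F>x)\le e^{-x}$.

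Let $\mathcal E_n$ be the decreasing $\sigma$-fields of events invariant under permutations of the first $n$ records. For $m^2\le n<(m+1)^2$ and $q_n=m(m-1)/n$, averaging over permutations gives $\E[N\mid\mathcal E_n]=q_nS_n^\circ$ and $\E[D\mid\mathcal E_n]=q_nV_n$. If $\tau\le0$, Cauchy--Schwarz then yields $q_n(T_n)_+^2/2\le\E[F\mid\mathcal E_n]$.

Let $t=\log(e\,m(m-1)/\alpha)$. Stopping in this epoch forces $\E[(F-t+1)_+\mid\mathcal E_n]\ge1$ for some $n$ in the epoch. By Doob's maximal inequality, this has probability at most $\E(F-t+1)_+\le e^{1-t}=\alpha/(m(m-1))$. These bounds sum to $\alpha$ over $m\ge2$.

\paragraph{Stopping time.} The ratios $S_n/n$ and $V_n/n$ are U-statistics of order $m+1$. By dominated convergence, their means tend to $\E[g\tau]$ and $\sigma^2\E g^2$. Their unsymmetrized kernels are bounded in absolute value by $|z_{m+1}|$ and $\sigma^2$, and so are sub-Gaussian uniformly in $m$. Each U-statistic is an average of means of $\lfloor n/(m+1)\rfloor\ge m-1$ independent copies of its kernel, and therefore obeys the Chernoff bound for such a mean \cite[Sec.~5]{hoeffding}.

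Let $I=(\E[g\tau])^2/(2\sigma^2\E g^2)$ and fix $\epsilon\in(0,1/2)$. By the preceding paragraph there are $c,C>0$, independent of $\alpha$, such that
\[
\P\big(T_n<\sqrt{2(1-\epsilon)nI}\,\big)\le Ce^{-c\sqrt n}\qquad(n\ge4).
\]
Since $n/(m(m-1))\to1$ and $\log m=o(n)$, for small $\alpha$ we have $b_n^2\le2(1-\epsilon)nI$ whenever $n\ge n_\alpha:=\log(1/\alpha)/((1-2\epsilon)I)$. Hence $\E N_\alpha\le n_\alpha+1+\sum_nCe^{-c\sqrt n}$. Divide by $\log(1/\alpha)$, let $\alpha\to0$, and then let $\epsilon\to0$. \qed

\section{Additional Theoretical Results}\label{app:more}

We now deduce the guarantee of \cite{adam} from Thm.~\ref{thm:upper}. Their condition $\max_i\hat\sigma_i^2=o_p(1/\log n)$ is replaced by an explicit constant over $\log K$. With a fixed number of folds, no rate is needed.

\begin{corollary}[The asymptotic guarantee under weaker conditions]\label{cor:old}
Use the weights \eqref{eq:clash} with any estimator, fixed $\delta>0$ and $K=K_n$ folds. Assume $H_0$, $\max_i(\hat\tau_i)_+=o_p(1)$ and $\max_i\hat\sigma_i=o_p(1)$. Assume also that $\max_i\hat\sigma_i^2\log K_n\le c$ with probability tending to $1$, for some $c<\delta^2/2$. Then $\P(\lambda_n\ge b)\to0$ for every $b>0$.
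\end{corollary}

\begin{proof}
Take $c<c'<\delta^2/2$. With probability tending to $1$,
\[
K_n\max_iw_i\le\exp\{-(c'-c)/\max_i\hat\sigma_i^2\},
\]
so the left side is $o_p(1)$. In setting (a) with $\eta=1$ we have $V=\sum_i\sigma_i^2w_i^2$, and hence $(\lambda_n)_+^2\le(T_n)_+^2\max_iw_i$. Thm.~\ref{thm:upper} gives $(T_n)_+^2=O_p(K_n)$. Thus $(\lambda_n)_+=o_p(1)$.
\end{proof}

The conclusion extends to the unpaired statistic of \cite{adam}, which is a constant multiple of $(\sum_iw_i)^{1/2}(\bar y_1-\bar y_0)$, with $\bar y_1,\bar y_0$ the weighted means of the two arms. Scale the bounded outcomes to $y_i\in[0,1]$, and let the assignments $d_i$ be independent fair coins. For $a\in[0,1]$, the scores $z_i^{(a)}=(2d_i-1)(y_i-a)$ lie in $[-1,1]$ and have nonpositive conditional means when no group is harmed. The sum $\sum_iw_iz_i^{(a)}$ is affine in $a$, and at $a=(\bar y_1+\bar y_0)/2$ it equals $\frac12(\bar y_1-\bar y_0)\sum_iw_i$. So $(\sum_iw_i)^{1/2}(\bar y_1-\bar y_0)$ is at most twice the larger of the statistics \eqref{eq:lambda} for $a=0$ and $a=1$, and the corollary applies to both.

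The constant $\delta^2/2$ cannot be increased for leave-one-out fitting. Our example combines parity rules, a known worst case for cross-validation \cite{proportional}, with the gambler's doubling strategy.

\begin{proposition}[Conservative standard errors are not enough]\label{prop:fail}
Let $c>\delta^2/2$, let $\hat\sigma^2=c/\log n$, and let the scores be independent uniform signs. There are leave-one-out estimators with $\max_i|\hat\tau_i|=o(\hat\sigma)$ for which the weights \eqref{eq:clash} give $\lambda_n\to\infty$ in probability.
\end{proposition}

\begin{proof}
Form $R=\lceil\log\log n\rceil$ disjoint blocks of $m=\lfloor n/R\rfloor$ records, and let $p_r$ be the product of the scores in block $r$. For $i$ in block $r$, put
\[
e_i=2^{r-R}\,\one\{p_1=\dots=p_{r-1}=-1\}\prod_{j\text{ in block }r,\ j\ne i}z_j .
\]
Put $e_i=0$ for the remaining records. Then $|e_i|\le1$, and $e_i$ does not involve $z_i$. If $r$ is the first block with $p_r=1$, then
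\[
\sum_ie_iz_i=m2^{-R}\Big(2^r-\sum_{1\le l<r}2^l\Big)=m2^{1-R}.
\]
Such a block exists with probability $1-2^{-R}\to1$.

Let $w_0=\bPhi(\delta/\hat\sigma)=n^{-\gamma+o(1)}$, where $\gamma=\delta^2/(2c)<1$. Let $w_i=w_0(1+e_i/2)$. These are the weights \eqref{eq:clash} for $\hat\tau_i=\hat\sigma\{\Phi^{-1}(w_i)-\Phi^{-1}(w_0)\}$. Since $w_0\to0$ and $w_i/w_0\in[1/2,3/2]$, we have $\max_i|\hat\tau_i|=o(\hat\sigma)$. Finally, with probability tending to $1$,
\[
\lambda_n\ge\frac{w_0\,(m2^{-R}+\sum_iz_i)}{\sqrt{3nw_0/2}}\ge n^{(1-\gamma)/2-o(1)}\to\infty.\qedhere
\]
\end{proof}

\end{document}
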